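\documentclass[11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\nul}{\operatorname{null}}

\title{The minimum width of an integral cycle basis,\\ up to a constant factor per cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cycle formulation of the Periodic Event Scheduling Problem (PESP) has one integer variable for each of the $\mu$ cycles of an integral cycle basis. The width of the basis counts the integer vectors within the bounds of these variables. Bortoletto, Lindner and Masing bounded the minimum width from below by the volume of the cycle offset zonotope and asked for approximation algorithms. We first show that, for instances with large spans, the worst-case gap in their bound is $\Theta(\log\mu)^\mu$. We then remove the logarithm: a randomised polynomial-time algorithm finds, for every feasible instance, an integral cycle basis whose width is at most $C^\mu$ times the minimum, where $C$ is an absolute constant. The guarantee holds even in comparison with bases of arbitrary integer circulations.
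\end{abstract}

\section{Introduction}

Many public transport services repeat after a fixed period, and planning them leads to the Periodic Event Scheduling Problem (PESP) of Serafini and Ukovich \cite{SU}. Exact methods often use a mixed-integer program with one integer variable for each of the $\mu$ cycles in an integral cycle basis of the constraint graph. Every such basis gives a correct model, but the ranges of the variables depend on the choice. The number of integer vectors within these ranges, called the width, serves as a guide for this choice \cite{LP}.

Little is known about the minimum width $W^*$. Shortest cycle bases over a field can be found greedily \cite{Horton}, but integral bases do not form a matroid. The complexity of minimising their width or their weight is listed as open in \cite{BLM,vLL,RL}. The closest earlier result is due to Bortoletto, Lindner and Masing \cite[\S4.4]{BLM}. They proved $W^*>2^{-\mu}\vol(Z)$ whenever $W^*\ge1$, where $Z$ is the cycle offset zonotope. They deduced a lower bound in terms of spanning trees and raised the question of approximation. The best guarantee that we can extract from earlier methods is a factor $O(\log\mu)^\mu$, by a greedy procedure of Rizzi \cite{Rizzi}.

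In Section~\ref{sec:width} we show that neither the volume nor the number of spanning trees can certify anything better, since both can be smaller than $W^*$ by a factor $\Omega(\log\mu)^\mu$. Our main result, Theorem~\ref{thm:main}, passes this barrier. Whenever $W^*\ge1$, and so for every feasible instance, we compute in randomised polynomial time an integral cycle basis $\B$ with
\[
W^*\le W_\B\le C^\mu\,W^*
\]
for an absolute constant $C$. There is no restriction on the graph, the period or the spans. Following the definitions in \cite{BLM,LM}, an oriented cycle is any circulation with entries in $\{-1,0,1\}$. Our construction needs this freedom, as it uses disjoint unions of circuits.

The difficulty is that an integral basis must be a basis modulo all primes at once. Section~\ref{sec:window} deals with a narrow window of cycle lengths. There only few primes need individual attention, and we find a fractional basis for all primes simultaneously. We round it by random sums and repair the remaining dependencies. In Section~\ref{sec:global} we cut an arbitrary instance into such windows. Section~\ref{sec:outlook} lists what remains open.

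\section{Integral Cycle Bases in Periodic Timetabling}\label{sec:width}

\subsection{The Minimum Width Problem}

Digraphs may have loops and parallel arcs, and paths and degrees ignore directions. The \emph{cycle space} $\Lambda(G)\subseteq\Z^{A(G)}$ is the lattice of integer circulations, and $\mu=\mu(G)$ is its rank. An \emph{oriented cycle}, or briefly a \emph{cycle}, is an element of $\Lambda(G)\cap\{-1,0,1\}^{A(G)}$. A \emph{circuit} is a non-zero cycle of minimal support. Two cycles \emph{meet} if they share an arc. An \emph{integral cycle basis} is a $\Z$-basis of $\Lambda(G)$ consisting of cycles. Logarithms are binary unless written $\ln$.

A PESP instance $(G,T,\ell,u,w)$ consists of a connected digraph with $\mu\ge1$, a period $T$, and rational vectors $\ell,u,w$ on the arcs with $0\le u-\ell<T$. For any $\Z$-basis $\B$ of $\Lambda(G)$, the task is to minimise $w^\top x$ subject to $\ell\le x\le u$ and $\gamma^\top x/T\in\Z$ for all $\gamma\in\B$.

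\begin{definition}
The \emph{width} of a $\Z$-basis $\B$ of $\Lambda(G)$ is
\[
W_\B:=\prod_{\gamma\in\B}\bigl|\Z\cap\{\gamma^\top x/T \mid \ell\le x\le u\}\bigr|.
\]
We write $W^*$ for the minimum width of an integral cycle basis.
\end{definition}

Given arc lengths $d\ge0$, put $d(G):=\sum_a d_a$, $d(x):=\sum_a d_a|x_a|$ and
\[
\cost(x):=\log\max\{1,d(x)\}.
\]
The cost of a family is the sum of the costs of its elements. For a PESP instance we take $d:=(u-\ell)/T$.

\begin{lemma}\label{lem:cost}
We have $\log W_\B\le\cost(\B)+\mu$. If $W_\B\ge1$, then also $\log W_\B\ge\cost(\B)-\mu$.
\end{lemma}
\begin{proof}
The factor of $\gamma$ counts the integers in a closed interval of length $d(\gamma)$, so it equals $\lfloor d(\gamma)\rfloor$ or $\lfloor d(\gamma)\rfloor+1$. If it is positive, it is within a factor $2$ of $\max\{1,d(\gamma)\}$.
\end{proof}

In a feasible instance all widths are positive. Without such a hypothesis, any finite approximation ratio is NP-hard to attain. This is the hardness behind the separation of cycle inequalities \cite{BHKL}, and it can be seen directly.

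\begin{example}
Take a Subset Sum instance $c_1,\dots,c_k$ with target $0\le c\le\sum_i c_i$, and let $T:=2+\sum_i c_i$. Join $v_{i-1}$ to $v_i$ by two arcs with bounds $[0,c_i]$ and $[-c_i,0]$, and add an arc $(v_k,v_0)$ with $\ell=u=c+1$. A cycle avoiding the last arc has a positive factor. Any other cycle is a circuit that uses one arc of each pair, say the second one for $i\in I$. Up to sign, its tensions form an interval of length $T-2$ starting at $1+c-\sum_{i\in I}c_i$. This misses $T\Z$ exactly if $\sum_{i\in I}c_i=c$. Every circuit lies in an integral cycle basis, so $W^*=0$ if and only if the Subset Sum instance is solvable.
\end{example}

\subsection{Width, Volume and Spanning Trees}

Let $\mathscr S(G)$ be the set of maximal forests of $G$, and let
\[
\Psi(G):=\sum_{S\in\mathscr S(G)}\prod_{a\notin S}d_a .
\]
By \cite[\S4.1]{BLM}, this is the volume of the \emph{cycle offset zonotope} $Z:=\{(\gamma^\top x/T)_{\gamma\in\B}\mid \ell\le x\le u\}$. The procedure and the first bound in the next lemma go back to Rizzi \cite{Rizzi}.

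\begin{lemma}\label{lem:greedy}
For a digraph with $\mu\ge1$ and lengths $d\ge0$, one can compute in polynomial time an integral cycle basis $\B$ of circuits with
\[
\sum_{\gamma\in\B}d(\gamma)\le2\log(4\mu)\,d(G)
\quad\text{and}\quad
\prod_{\gamma\in\B}d(\gamma)\le(2\log(4\mu))^\mu\,\Psi(G).
\]
\end{lemma}
\begin{proof}
Repeatedly discard vertices of degree at most one, and merge arcs in series. The result has a loop, or it has minimum degree at least three and fewer than $2\mu$ vertices. Breadth-first search therefore finds a circuit $\gamma$ with at most $2\log(4\mu)$ merged arcs. Let $P$ be the longest of them. Record $\gamma$ and continue with $G-P$.

Since $\Lambda(G)=\Lambda(G-P)\oplus\Z\gamma$, this gives an integral cycle basis. The first bound holds because $d(\gamma)\le2\log(4\mu)\,d(P)$ and the deleted sets $P$ are disjoint. Adding any arc of $P$ to a co-tree of $G-P$ gives a co-tree of $G$. Hence $\Psi(G)\ge d(P)\Psi(G-P)$, which yields the second bound.
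\end{proof}

\begin{theorem}\label{thm:gap}
Every PESP instance satisfies $W^*\le(2\log(4\mu))^\mu|\mathscr S(G)|$. If $G$ is loopless and $u-\ell\ge T/2$, then $W^*\le(4\log(4\mu))^\mu\vol(Z)$. Conversely, there are $c>0$ and arbitrarily large simple $2$-connected graphs on which every instance with $u-\ell\ge T/2$ satisfies
\[
W^*\ge(c\log\mu)^\mu|\mathscr S(G)|\ge(c\log\mu)^\mu\vol(Z).
\]
\end{theorem}
\begin{proof}
As $d<1$, the factor of a circuit is at most its number of arcs, so the first claim is Lemma~\ref{lem:greedy} for unit lengths. In the second claim all circuits have length at least $1$, and we combine Lemmas~\ref{lem:cost} and~\ref{lem:greedy}.

For the converse, take connected $4$-regular Cayley graphs of girth $\Omega(\log\mu)$ \cite{Margulis}. Every factor of the width is at least $\lfloor d(\gamma)\rfloor=\Omega(\log\mu)$, while $\vol(Z)\le|\mathscr S(G)|\le2^{|A(G)|}\le4^\mu$.
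\end{proof}

\subsection{Primitive Families}

\begin{definition}
Let $F$ be a finite family in a lattice $\Lambda$. For a prime $p$, its \emph{nullity} $\nul_p(F)$ is $|F|$ minus its rank in $\Lambda/p\Lambda$. The \emph{defect} of $F$ is $\max_p\nul_p(F)$. A family of defect $0$ is \emph{primitive}.
\end{definition}

Nullities do not increase when we pass to a subfamily. By the Smith normal form, $F$ is primitive if and only if it extends to a basis, and this can be tested in polynomial time. If $F$ is independent over $\Q$, let $D(F)$ be the index of $\Z F$ in $\Lambda\cap\Q F$. This is the greatest common divisor of the maximal minors of $F$, and
\begin{equation}\label{eq:index}
\prod_p p^{\nul_p(F)}\le D(F).
\end{equation}
For at most $m$ vectors with coordinates in $\{-1,0,1\}$, Hadamard's inequality gives $D(F)\le m^{m/2}$.

\begin{lemma}\label{lem:sparse}
Let $G$ have at most $m$ arcs, where $m\ge16$. Put $L:=\log m$ and let $0<k\le m$.
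\begin{enumerate}
\item[(a)] If $\mu(G)\ge k$, then $G$ has a circuit with at most $3Lm/k$ arcs.
\item[(b)] One can compute a primitive family of at least $\mu(G)-k$ circuits, each with at most $6Lm/k$ arcs, such that each arc lies in at most $13L(m/k)^2$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the first bound of Lemma~\ref{lem:greedy} for unit lengths. For (b), put $h:=6Lm/k$. While the cyclomatic number is at least $k/2$, record a circuit with at most $h$ arcs and delete one of its arcs. Also delete all arcs that now lie in at least $2hm/k$ recorded circuits. In total, at most $k/2$ arcs are deleted for the second reason, so at least $\mu(G)-k$ circuits are recorded. Each has an arc that no later one uses, so the family is primitive.
\end{proof}

\section{Short Bases in a Window of Lengths}\label{sec:window}

\begin{definition}
A \emph{window instance} consists of integers $m,\Delta,e$, a digraph $G$ with at most $m$ arcs and maximum degree at most three, lengths $d$, and a subgraph $G^-$ that is either empty or formed by all arcs with $d_a\le1$. Writing $L:=\log m$, and $n$ for the rank of $\bL:=\Lambda(G)/\Lambda(G^-)$, we require
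\[
1\le\Delta\le L^{1/10},\qquad 0\le d\le2^\Delta/L^{20},\qquad n\ge m/L^4,\qquad 0\le e\le n/L^{1/20}.
\]
The \emph{gain} of $x\in\Lambda(G)$ is $\beta(x):=\Delta-\cost(x)$. A \emph{reference family} is a family $\gamma_1,\dots,\gamma_r\in\Lambda(G)$ with non-negative gains and with defect at most $e$ in $\bL$.
\end{definition}

We fix a window instance and a reference family, which is unknown to the algorithm. Note that $r\le2n$, and put $\beta^*:=\sum_i\beta(\gamma_i)$. Our aim is a basis of $\bL$ that consists of cycles and has total gain at least $\beta^*-e\Delta-O(n)$.

Throughout this section $m$ exceeds a large absolute constant, and ``compute'' means in time polynomial in $m$ and the encoding length of $d$. Irrational parameters may be rounded. Independence, nullity and primitivity refer to $\bL$ unless stated otherwise.

Let $S$ be a minimum spanning forest of $G$. It contains a maximal forest of $G^-$. Hence the $n$ arcs outside $S\cup G^-$, which we call \emph{chords}, give coordinates on $\bL$. Cycles have coordinates in $\{-1,0,1\}$.

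\subsection{Completing a Primitive Family}

A primitive family extends to a basis, but the missing vectors need not be cycles. We set aside some circuits with which such vectors can be simulated.

Let $g:=\lceil m^{0.92}\rceil$. The forest $S$ and the chords form a graph of cyclomatic number $n$. By Lemma~\ref{lem:sparse}(a) with $k=n/2$, we can greedily choose in it arc-disjoint circuits $\rho_1,\dots,\rho_g$ with at most $6L^5$ arcs each. We call them \emph{registers}. They are vertex-disjoint by the degree bound. Choose a chord $a_j$ of each $\rho_j$, and let $G':=G-\{a_1,\dots,a_g\}$. Then $G^-\subseteq G'$ and
\[
\Lambda(G)=\Lambda(G')\oplus\Z\rho_1\oplus\dots\oplus\Z\rho_g .
\]

\begin{lemma}\label{lem:complete}
Given a primitive family $P$ of at least $n-g-m^{0.91}$ cycles of $G'$, one can compute cycles of $G$ that extend $P$ to a basis of $\bL$.
\end{lemma}
\begin{proof}
A fundamental cycle basis of $G^-$ together with $P$ is primitive in $\Lambda(G')$. Extend it by circuits to a rational basis of $\Lambda(G')$. The Hermite normal form yields $z_1,\dots,z_k$, with $k\le m^{0.91}$, that extend $P$ to a basis of $\Lambda(G')/\Lambda(G^-)$ and have coefficients in $[0,1]$ with respect to this rational basis. Thus $\|z_i\|_\infty\le m$.

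We assign to each register in turn a \emph{value} in $\Lambda(G')$ by emitting one cycle. There are two operations.
\begin{itemize}
\item To \emph{load} a cycle $y$ of $G'$ into an unused register $\rho_j$, emit $\rho_j-y$. This is a cycle if $y$ does not meet $\rho_j$. If they share exactly one path, it is a cycle for a suitable orientation of $\rho_j$.
\item To copy, add or subtract earlier values, emit $\rho_j-\rho_{j'}$ or $\rho_j\pm\rho_{j'}\pm\rho_{j''}$ with distinct indices.
\end{itemize}
Modulo the emitted cycles, each register equals its value. By Horner's rule, a combination of $q$ values with integer coefficients of size at most $m^3$ takes $O(qL)$ further registers.

Fix a maximal forest $S'$ of $G'$ containing all paths $\rho_j-a_j$. A fundamental circuit of $S'$ shares at most one path with each register, so it can be loaded anywhere.

To produce $z=z_i$, reserve $\lceil2L\rceil+1$ unused registers, and let $X$ be the set of their $O(L^6)$ arcs in $G'$. The fundamental cycle matrix of $S'$ is totally unimodular. A largest non-singular submatrix within the columns $X$ therefore gives fundamental circuits $f_1,\dots,f_q$, with $q\le|X|$, and integers $\alpha_l$ with $|\alpha_l|\le qm$, such that $z':=z-\sum_l\alpha_lf_l$ vanishes on $X$. We have $\|z'\|_\infty\le m^2$.

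The arcs on which $z'$ is odd form the support of a cycle. Subtracting this cycle, halving and repeating, we write $z'=\sum_{j=0}^{\lceil2L\rceil}2^jy_j$ with cycles $y_j$ of $G'-X$. Load these into the reserved registers, load the $f_l$ elsewhere, and compute $z$. This takes $O(L^7)$ registers, so $g$ registers suffice for all $z_i$.

Load $0$ into the remaining registers. Finally, emit for each $i$ the register whose value is $z_i$. Together with $P$, the $g+k$ emitted cycles generate $\bL$. These are $n$ generators, so they form a basis.
\end{proof}

\subsection{The Critical Primes}

In this subsection and the next we select at most $m^{1.01}$ circuits, one after another. We will later add them up, so we want them to meet rarely. To this end, put $d':=d+m^{-0.1}$. All selected circuits will have $d'$-length at most $m^{0.01}$, and hence at most $m^{0.11}$ arcs.

An arc is \emph{closed} if it is one of $a_1,\dots,a_g$, or if it lies in at least $m^{0.2}$ of the circuits selected so far, counted with multiplicity. We only select circuits that avoid the current set $X$ of closed arcs. At all times,
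\[
|X|\le g+m^{1.01+0.11-0.2}\le m^{0.95}.
\]

First select $b_1,b_2,\dots$, where $b_i$ is a $d'$-shortest circuit of $G-X$ that is independent of its predecessors over $\Q$. Stop when no such circuit has $d'$-length at most $m^{0.01}$. As in \cite{Horton}, it suffices to inspect the fundamental circuits of one shortest path tree per root. Indeed, a circuit through the root is a signed sum of fundamental circuits that are no longer than itself.

Let $b=(b_1,\dots,b_q)$ be the resulting family. A prime $p$ is \emph{critical} if $p=2$ or $\nul_p(b)>n/\sqrt L$.

\begin{lemma}\label{lem:critical}
The product of the critical primes is at most $m$, and their number $s$ is at most $L^{0.6}$. In particular, they can be computed.
\end{lemma}
\begin{proof}
Let $\omega_1\le\dots\le\omega_n$ be the $d'$-lengths of the chords, and put $\omega_i:=m^{0.01}$ for $i>n$. Let $k:=\lceil n/L\rceil$. We claim that $d'(b_i)\le6L^6\omega_{i+2k}$.

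This is clear if $i+2k>n$. Otherwise, consider the union of the fundamental circuits of the first $i+2k$ chords. Its arcs have $d'$-length at most $\omega_{i+2k}$, and its cycle space embeds into $\bL$. Delete the at most $k$ closed arcs and apply Lemma~\ref{lem:sparse}(b). We obtain $i$ independent circuits with at most $6L^6$ arcs each. One of them is independent of $b_1,\dots,b_{i-1}$, which proves the claim.

Take a non-zero maximal minor of $b$, and scale the column of each chord $a$ by $\sqrt{d'_a}$. Hadamard's inequality and telescoping give
\[
D(b)^2\le\prod_{i\le q}\frac{d'(b_i)}{\omega_i}\le(6L^6)^n\,(m^{0.11})^{2k}\le L^{8n}.
\]
By \eqref{eq:index}, the product of the critical primes is at most $2L^{4\sqrt L}$. Both bounds follow.
\end{proof}

\subsection{A Fractional Basis for All Primes}

\begin{definition}
A \emph{bundle} $H$ on a set of primes assigns to each of them a circuit or the zero vector, denoted $H(p)$. Its finitely many distinct values are its \emph{members}. The length of $H$ is the sum of the lengths of its members, and its cost and gain are defined from this length.
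\end{definition}

Different primes may use different members. This allows us to break the reference family into small pieces. Put $e_1:=e+\lceil m^{0.98}\rceil$.

\begin{lemma}\label{lem:reroute}
For every set $X$ of at most $m^{0.95}$ arcs, there are bundles $H_1,\dots,H_r$ on the critical primes, with members in $G-X$, such that $d'(H_i)\le100\,d(\gamma_i)+1$ for all $i$, and $\nul_p(H_1(p),\dots,H_r(p))\le e_1$ for all critical $p$.
\end{lemma}
\begin{proof}
By flow decomposition, $\gamma_i$ is an integer combination of at most $m$ circuits of total length at most $d(\gamma_i)$. There is a set $Y$ of at most $2m^{0.95}$ arcs that hits every run of $\lceil m^{0.06}\rceil$ consecutive arcs in these circuits. Indeed, there are at most $2m^3$ runs, so choosing each arc with probability $m^{-0.05}$ works.

The circuits that intersect $X\cup Y$ fall into paths when $X\cup Y$ is removed. We call these paths \emph{segments}. They have at most $6m^{0.95}$ distinct end vertices. We now apply the greedy spanner construction \cite{ADDJS}. Go through the segments by increasing $d$-length, and keep a segment unless its ends are joined by a sequence of at most $99$ kept segments. Viewed as edges, the kept segments form a graph of girth greater than $100$. By the Moore bound, their number is $O(m^{0.95(1+1/50)})$. Let $R\subseteq\Z^{A(G)}$ consist of their incidence vectors and the unit vectors of $X\cup Y$. Then $|R|\le m^{0.98}$.

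Each other segment forms, with its joining sequence, a closed walk in $G-X$. This walk is at most $100$ times as long as the segment and has at most $m^{0.07}$ arcs. Decompose these walks into circuits, and retain the original circuits that avoid $X\cup Y$. For each $i$ we obtain a set $\mathscr C_i$ of circuits in $G-X$, with at most $m^{0.07}$ arcs each and of total $d$-length at most $100\,d(\gamma_i)$, such that $\gamma_i\in\Z(\mathscr C_i\cup R)$.

Fix a critical prime $p$. At least $r-e_1$ of the $\gamma_i$ are independent in $\F_p^{A(G)}$ modulo $\Lambda(G^-)$ and $R$. Exchange them one at a time for elements $H_i(p)\in\mathscr C_i$, preserving independence. For the other indices put $H_i(p):=0$. Finally, $d'(H_i)-d(H_i)\le s\,m^{0.07-0.1}\le1$.
\end{proof}

We pack bundles by the multiplicative weights method of Garg and K\"onemann \cite{GK}. Put $M:=\lceil L^4\rceil$ and $e_2:=e_1+n/\sqrt L$.

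\begin{lemma}\label{lem:pack}
With probability $1-o(1)$, one can compute a list of at most $2Mn$ bundles on the set of all primes, each constant on the non-critical primes and of length at most $2^{\Delta+8}$, with the following properties.
\begin{enumerate}
\item[(a)] For every prime $p$, the list splits into $M$ layers, in each of which the vectors $H(p)$ have nullity at most $e_2$ modulo $p$.
\item[(b)] The total gain is at least $M(\beta^*-O(n))$.
\item[(c)] All members lie in $G'$, and each meets at most $m^{0.32}$ members, counted with multiplicity.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The packing.} We begin with bundles on the critical primes. For each critical $p$, maintain families $I_{p,1},\dots,I_{p,M}$, initially empty. The layer $I_{p,l}$ \emph{accepts} a vector if adding it keeps the nullity modulo $p$ at most $e_1$. Let $l_p(H)$ be the first layer that accepts $H(p)$.

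Call $H$ \emph{admissible} if it avoids the closed arcs and $d'(H)\le2^{\Delta+7}$. With $\varepsilon:=1/L$, define its price and its value by
\[
\pi(H):=\sum_p(1+\varepsilon)^{l_p(H)},\qquad v(H):=\Delta+8-\log\max\{1,d'(H)\}\ge1 .
\]
Repeatedly select an admissible bundle that minimises $\pi(H)/v(H)$, and add each $H(p)$ to layer $l_p(H)$. Stop as soon as some $I_{p,M}$ is non-empty. At most $M(n+e_1)\le2Mn$ bundles are selected.

Each step increases $\Phi:=m^2+\sum_{p,l}(1+\varepsilon)^l|I_{p,l}|$ by $\pi(H)$. Apply Lemma~\ref{lem:reroute} to the currently closed arcs. The bundles $H_i$ are admissible, and $v(H_i)\ge\beta(\gamma_i)$. If a layer $I$ rejects anything, then its span has dimension $|I|-e_1$ and contains all rejected vectors. So it rejects at most $|I|$ of the $H_i(p)$. Since $(1+\varepsilon)^l=1+\varepsilon+\varepsilon\sum_{j=1}^{l-1}(1+\varepsilon)^j$, we get
\[
\sum_i\pi(H_i)\le2sr+\varepsilon(\Phi-m^2)\le\varepsilon\Phi .
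\]
If $\beta^*>0$, the selected bundle thus multiplies $\Phi$ by at most $\exp(\varepsilon v(H)/\beta^*)$. Overall, $\Phi$ grows from $m^2$ to at least $(1+\varepsilon)^M$. Hence
\begin{equation}\label{eq:value}
\sum_Hv(H)\ge\beta^*\,\frac{M\ln(1+\varepsilon)-2\ln m}{\varepsilon}\ge M\beta^*(1-\varepsilon)\ge M(\beta^*-n),
\end{equation}
which is trivially true for $\beta^*=0$ as well.

\emph{Finding the minimiser.} Enumerate the $M^s=m^{o(1)}$ ways to prescribe a layer for each critical prime. For each, it suffices to find a $d'$-shortest bundle in $G-X$ accepted by these layers, if there is one.

A layer of nullity less than $e_1$ accepts $0$. For each remaining prime $p$, draw a uniformly random linear form $\phi_p$ on $\bL/p\bL$ that vanishes on the prescribed layer. With probability at least $2^{-s}$, a fixed shortest accepted bundle $H$ has $\phi_p(H(p))\ne0$ for all these primes.

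View the forms as labels on the chords. They define a covering graph on $V(G)\times\prod_p\F_p$, as in \cite{EN}, which has polynomial size by Lemma~\ref{lem:critical}. For every set $J$ of the remaining primes, shortest paths in this graph give a $d'$-shortest closed walk in $G-X$ on which all $\phi_p$ with $p\in J$ are non-zero. Try all $m^{o(1)}$ partitions into such sets, and take one of least total length. Decompose its walks into circuits, and assign to each $p$ a circuit on which $\phi_p$ is non-zero. This bundle is accepted, and with probability at least $2^{-s}$ it is no longer than $H$. With $m$ repetitions, all steps of the packing succeed with probability $1-o(1)$.

\emph{The other primes.} Sort the selected bundles by $d'$-length as $H^1,H^2,\dots$, and put $i(j):=\lceil j/M\rceil-e_1$. Some layer for $p=2$ received at least $\lceil j/M\rceil$ of the first $j$ bundles. Their members thus include $i(j)$ independent circuits. All of these were available when $b$ was chosen. So if $i(j)\ge1$, then $b_{i(j)}$ exists and $d'(b_{i(j)})\le d'(H^j)$.

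For all non-critical $p$ put $H^j(p):=b_{i(j)}$, or $0$ if $i(j)\le0$. The residue classes of $j$ modulo $M$ are layers as in (a) for these primes. The $d'$-lengths have at most doubled, so \eqref{eq:value} gives (b). Each $b_i$ is used at most $M$ times, so each arc lies in at most $m^{0.21}$ members. This gives (c).
\end{proof}

\subsection{Random Sums}

The members of a single bundle may meet or cancel. We therefore combine members of different bundles.

The \emph{type} $\tau$ of a bundle $H$ consists of the partition of the primes into the fibres of $H$ and the integer $\kappa_\tau:=\lceil\cost(H)\rceil$. There are at most $(s+1)^{s+1}(\Delta+9)=m^{o(1)}$ types. Discard all types with fewer than $m^{0.9}$ bundles, which preserves the properties in Lemma~\ref{lem:pack}. Let $Mn_\tau$ be the number of bundles of type $\tau$, so that $\sum_\tau n_\tau\le2n$.

A \emph{sample} of type $\tau$ is formed as follows. For each fibre, draw an independent uniform bundle of type $\tau$ and take its member on that fibre. Then add up these members. The expected length of a sample is at most $2^{\kappa_\tau}$.

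For every type $\tau$ and every integer $2\le t\le L$, we independently create a Poisson number of \emph{rows} with mean $n_\tau/(t(t-1))$. Each of them is the sum of $t$ independent samples of type $\tau$. These weights form the soliton distribution of Luby \cite{Luby}.

The analysis uses a concavity result of Dughmi, Roughgarden and Yan \cite{DRY}, whose short proof we include. Its tangent form is also used in \cite{EH}.

\begin{lemma}\label{lem:concave}
Let $V_0$ be a subspace of a finite vector space $U$. For a finite measure $\lambda$ on $U$, let $V$ be spanned by $V_0$ and a Poisson process of intensity $\lambda$, and let $f(\lambda):=\E\dim V$. Then $f$ is concave, and for every finite measure $\lambda'$,
\[
f(\lambda)\ge f(\lambda')+\E\,\lambda(U\setminus V)-\E\,\lambda'(U\setminus V).
\]
\end{lemma}
\begin{proof}
Differentiating a Poisson expectation with respect to $\lambda(\{x\})$ gives the expected effect of adding the point $x$. Thus the first derivative of $f$ in a direction $\eta$ is $\E\,\eta(U\setminus V)$. The second difference of $\dim V$ at points $x,y$ is $-1$ if they span the same line of $U/V$, and $0$ otherwise. So the second derivative is $-\E\sum_J\eta(J)^2\le0$, where $J$ runs over the classes of points that span the same line.
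\end{proof}

The next proof also uses the pinning technique from the theory of sparse random matrices, see \cite{CEGHR}.

\begin{lemma}\label{lem:nullity}
For every prime $p$, the expected nullity of the rows modulo $p$ is at most $e_2+m^{0.91}$.
\end{lemma}
\begin{proof}
We work in $U:=\bL/p\bL$, where the rows form a Poisson process of some intensity $\lambda$. Let $\nu_\tau$ be the distribution of $H(p)$ for a uniform bundle $H$ of type $\tau$.

Put $\Theta:=\lceil m^{0.9}\rceil$. For each $\tau$, choose $\vartheta_\tau$ uniformly from $\{0,\dots,\Theta-1\}$ and draw $\vartheta_\tau$ vectors from $\nu_\tau$, all independently. We call these vectors \emph{pins}. Let $V$ be spanned by the rows and the pins, and put
\[
y_\tau:=\nu_\tau(V),\qquad \bar y_\tau:=\E[y_\tau\mid\text{pins}].
\]
Fix $\tau$, and let $V_j$ be spanned by $V$ and $j$ further draws from $\nu_\tau$. This has the same effect as increasing $\vartheta_\tau$ by $j$. Averaging over $\vartheta_\tau$ gives a telescoping sum, whence
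\begin{equation}\label{eq:pin}
\E\,\nu_\tau(V_j\setminus V)\le j/\Theta .
\end{equation}

We draw two consequences. First, let $\alpha_\tau$ be the largest $\nu_\tau$-measure of a coset of $V$ other than $V$. Two further draws both fall into that coset with probability $\alpha_\tau^2$. So \eqref{eq:pin} with $j=1$ gives $\E\alpha_\tau\le\Theta^{-1/2}$.

Second, $y_\tau$ is close to $\bar y_\tau$. Let $h:=\lceil m^{0.7}\rceil$, and let $N$ count those of the $h$ further draws that lie outside $V$. Then $\E|N-h(1-y_\tau)|\le\sqrt h$. The difference $N-(\dim V_h-\dim V)$ is non-negative, and by \eqref{eq:pin} its mean is at most $h^2/\Theta$. One point changes a dimension by at most one. So, given the pins, $\dim V$ and $\dim V_h$ have variance $O(m)$ by the Efron--Stein inequality and its Poisson version. Altogether, $h(1-y_\tau)$ differs from a function of the pins by $O(\sqrt m)$ in mean, and therefore
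\[
\E|y_\tau-\bar y_\tau|=O(m^{-0.2}).
\]

Now consider a fresh row of type $\tau$ with $t$ samples. It is a sum of independent members, and the $t$ members on the fibre of $p$ have distribution $\nu_\tau$. If the row lies in $V$, then either all these $t$ members lie in $V$, or one of them lies in a coset other than $V$ that is determined by the other summands. Given $V$, this has probability at most $y_\tau^t+t\alpha_\tau$. The function $\psi(y):=\sum_{2\le t\le L}y^t/(t(t-1))$ is $L$-Lipschitz on $[0,1]$, so
\begin{equation}\label{eq:inside}
\E\,\lambda(V)\le\sum_\tau n_\tau\,\E\,\psi(\bar y_\tau)+O(Lm^{0.8}).
\end{equation}

Condition on the pins, and let $V_0$ be their span. For numbers $\theta_\tau\ge0$, put $\lambda':=\sum_\tau\theta_\tau n_\tau\nu_\tau$. This is the average of $M$ measures, one per layer, in which each bundle $H$ of the layer puts mass $\theta_\tau$ on $H(p)$, where $\tau$ is its type. Each layer has nullity at most $e_2$. By concavity,
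\[
f(\lambda')\ge\sum_\tau n_\tau(1-\exp(-\theta_\tau))-e_2 .
\]
Lemma~\ref{lem:concave} therefore yields
\[
\E[\dim V+\lambda(V)\mid\text{pins}]\ge\lambda(U)-e_2+\sum_\tau n_\tau\bigl(1-\exp(-\theta_\tau)-\theta_\tau(1-\bar y_\tau)\bigr).
\]
We optimise over the $\theta_\tau$, using
\[
\sup_{\theta\ge0}\bigl(1-\exp(-\theta)-\theta(1-y)\bigr)=y+(1-y)\ln(1-y)=\sum_{t\ge2}\frac{y^t}{t(t-1)}\ge\psi(y).
\]
With \eqref{eq:inside} we obtain $\E\dim V\ge\lambda(U)-e_2-O(Lm^{0.8})$. The claim follows, because $\lambda(U)$ is the expected number of rows and there are at most $m^{0.9+o(1)}$ pins.
\end{proof}

Put $e_3:=e+\lceil2n/\sqrt L\rceil$, so that $e_3\le2n/L^{1/20}$.

\begin{lemma}\label{lem:rows}
With probability at least $2/3$, one can compute a family of at most $3n$ cycles of $G'$, each meeting at most $m^{0.7}$ others, with defect at most $e_3$ and total gain at least $\beta^*-O(n)$.
\end{lemma}
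\begin{proof}
A row $x$ of type $\tau$ has gain at least $(\Delta-\kappa_\tau)-\log(1+2^{-\kappa_\tau}d(x))$. Summed over all rows, the first terms have mean at least $\beta^*-O(n)$ and variance $O(n\Delta^2)$. The logarithms are non-negative, and by Jensen's inequality their sum has mean at most
\[
2n\sum_{t\ge2}\frac{\log(1+t)}{t(t-1)}=O(n).
\]
By the inequalities of Chebyshev and Markov, the total gain is at least $\beta^*-O(n)$ with probability at least $4/5$.

Two independently drawn members meet with probability at most $m^{0.32-0.9}$, and a row is a sum of at most $L^2$ members. So with probability $1-o(1)$, at most $m^{0.43}$ rows fail to be cycles and at most $m^{1.43}$ pairs of rows share an arc. Delete the rows that are not cycles and those that share arcs with more than $m^{0.7}$ others. This removes $O(m^{0.73})$ rows, each of gain at most $\Delta$.

With probability $1-o(1)$, the original number of rows is within $m^{0.6}$ of its mean. Condition on such a number. The rows are then independent and identically distributed. Adding or changing one row changes a nullity by at most one. So the conditional mean of each nullity is at most $e_2+m^{0.91}+2m^{0.6}$. By McDiarmid's inequality, it is exceeded by more than $m^{0.6}$ with probability $\exp(-\Omega(m^{0.2}))$. Hence, with probability $1-o(1)$, the nullity is at most $e_2+2m^{0.91}$ for all primes $p\le2^{m^{0.1}}$.

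For larger primes, take a maximal $\Q$-independent subfamily of the remaining rows. The number of omitted rows is at most the nullity modulo $2$. By \eqref{eq:index}, the subfamily has nullity at most $m^{0.9}L$ modulo each larger prime. Thus the defect is at most $e_2+3m^{0.91}\le e_3$.
\end{proof}

\subsection{From Small Defect to a Basis}

We need one more tool, which extends a primitive family by a single cycle. As in \cite{NW}, a non-zero determinant confines the analysis to a short list of primes.

\begin{lemma}\label{lem:extend}
Let $P$ be a primitive family of cycles, and let $k\ge m^{0.9}$. Let $F$ be a family of at most $m$ cycles, in which at most $k^2/L^3$ pairs meet. Suppose that $F$ has rank at least $k$ in $\bL/(\Z P+p\bL)$ for every prime $p$. Then, with exponentially small failure probability, one can compute a cycle $x\in\Z F$ with $d(x)\le\frac{8L}{k}\sum_{f\in F}d(f)$ such that $P\cup\{x\}$ is primitive.
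\end{lemma}
\begin{proof}
Choose each element of $F$ independently with probability $4L/k$, and let $x$ be the sum. The length bound holds with probability at least $1/2$. Two chosen elements meet with probability at most $16/L$.

Say that $p$ \emph{fails} if $x\in\Z P+p\bL$. Take $\lceil k\rceil$ elements of $F$ that are independent modulo $P$ and $p$, and fix all other choices. At most one outcome for these elements makes $p$ fail. So $p$ fails with probability at most $(1-4L/k)^k\le m^{-4}$.

Let $F'\subseteq F$ be maximal such that $P\cup F'$ is independent over $\Q$, and put $D:=D(P\cup F')$. The bound above handles the at most $mL$ primes dividing $D$.

For all other primes, $F'$ is independent modulo $P$ and $p$. The same bound therefore holds after fixing the choices outside $F'$. Let $z$ be their sum, and write $Dz\equiv\sum_{f\in F'}\zeta_ff$ modulo $\Z P$. The $\zeta_f$ are integers, and $|\zeta_f|+D\le m^{m+2}$ by Cramer's rule. If $p\nmid D$ fails, then $p$ divides $\zeta_f+D$ for all chosen $f\in F'$, and it divides $\zeta_f$ for all others. At most one outcome makes all these integers zero. Otherwise, $p$ is one of the at most $m^3$ prime divisors of the non-zero numbers $\zeta_f$ and $\zeta_f+D$.

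So some prime fails with probability $O(1/m)$. A trial succeeds with probability at least $1/3$, success can be tested, and we make $m$ trials.
\end{proof}

\begin{theorem}\label{thm:window}
Given a window instance, one can compute with probability at least $1/2$ a basis of $\bL$ that consists of cycles and has cost at most
\[
\sum_{i=1}^r\cost(\gamma_i)+(n+e-r)\Delta+O(n).
\]
\end{theorem}
\begin{proof}
The bound says that the total gain is at least $\beta^*-e\Delta-O(n)$. Let $x_1,x_2,\dots$ be the cycles of Lemma~\ref{lem:rows}, sorted by length. Let $Q$ consist of the first $k:=\lceil n/L^{1/40}\rceil$ of them, or of all if there are fewer. We build a primitive family $P$ of cycles of $G'$, starting from $P=\varnothing$.

\emph{The cycles outside $Q$.} We insert these one at a time, after adding at most $211$ elements of $Q$ to each. This is akin to the sparse compression in \cite{CKL}. When $x$ is treated, $P\cup\{x\}\cup Q$ arises from a subfamily of the $x_i$ by elementary operations. It thus has defect at most $e_3$.

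At most $e_3$ elements of $Q$ lie in $\Q P$. If $x\in\Q P$, we can therefore first add to $x$ an element of $Q\setminus\Q P$ that does not meet it. Now let $Q'\subseteq Q$ be maximal such that $P\cup\{x\}\cup Q'$ is independent over $\Q$. Then $|Q'|\ge k-e_3\ge k/2$. The nullities $\delta_p$ of this family satisfy $\delta_p\le e_3$, and $\sum_p\delta_p\le mL$ by \eqref{eq:index}.

Call a $210$-element set $J\subseteq Q'$ \emph{bad} for $p$ if $x+\sum_{y\in J}y\in\Z P+p\bL$. There is no such set if $\delta_p=0$. Otherwise, the incidence vectors of the bad sets lie in an affine subspace of $\F_p^{Q'}$ of dimension at most $\delta_p$. They are thus determined by at most $\delta_p$ fixed coordinates, and there are at most $(2\delta_p)^{210}$ of them. Summed over all primes, this is at most
\[
2^{210}e_3^{209}\,mL=O(L^{-1/5}k^{210}).
\]
Only $O(m^{0.7}k^{209})$ sets $J$ have an element that meets $x$ or another element of $J$. Some set is therefore of neither kind, and we find it by enumeration. Its sum with $x$ is a cycle of at most $212$ times the original length, and it keeps $P$ primitive. The total loss of gain in this step is $O(n)$.

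\emph{The cycles in $Q$.} Now $P\cup Q$ has defect at most $e_3$. Put $k':=\lceil n/L\rceil$. For $j=e_3+k',\dots,|Q|$ in turn, apply Lemma~\ref{lem:extend} to $F=(x_1,\dots,x_j)$ with parameter $k'$. This is allowed: $j-e_3-k'$ cycles have been added in this step so far, so $F$ has rank at least $k'$ modulo $P$ and any prime.

The new cycle has length at most $8L^2d(x_j)$, and we regard it as a replacement for $x_j$. Fewer than $e_3+k'$ cycles remain without replacement. The loss of gain is at most
\[
(e_3+k')\Delta+k\log(8L^2)=e\Delta+O(n).
\]

\emph{The remaining rank.} While $t:=n-g-|P|$ exceeds $m^{0.91}$, apply Lemma~\ref{lem:sparse}(b) to $G'$ with parameter $t/2$. The resulting family has rank at least $t/2$ modulo $P$ and any prime. The number of its meeting pairs is $O(mL^2(m/t)^4)$, which is at most $m^{1.37}$. Lemma~\ref{lem:extend} therefore extends $P$ by a cycle of length at most
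\[
\frac{16L}{t}\cdot13L\Bigl(\frac{2m}{t}\Bigr)^2\cdot\frac{m\,2^\Delta}{L^{20}}\le2^\Delta\Bigl(\frac nt\Bigr)^3 .
\]
These cycles have total gain at least $-3\sum_{t\le n}\log(n/t)=-O(n)$.

Finally, Lemma~\ref{lem:complete} adds at most $g+m^{0.91}$ cycles, each of gain at least $-L$.
\end{proof}

\section{Approximating the Minimum Width}\label{sec:global}

Let $G$ be a connected digraph with arbitrary rational lengths $d\ge0$, and let $\B^*$ be any $\Z$-basis of $\Lambda(G)$. Discard pendant arcs, merge arcs in series, and split each vertex of degree greater than three using arcs of length zero. This preserves the cycle space with its lengths, and cycles of the new graph give cycles of the old one. We may thus assume that $G$ has maximum degree at most three and at most $3\mu$ arcs.

\subsection{Scales and Windows}

The \emph{scale} of an arc or circulation of length $y$ is $\lceil\log\max\{1,y\}\rceil$. Let $m_q$ be the number of arcs of scale $q$. Let $G_q$ be formed by the arcs of scale at most $q$, so that $G_{-1}$ is empty, and put $n_q:=\mu(G_q)-\mu(G_{q-1})$.

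The elements of $\B^*$ of scale at most $q$ lie in $\Lambda(G_q)$. We write their number as $\mu(G_q)-e(q)$, so that $e(q)\ge0$ and $e(-1)=0$. The sum of the scales in $\B^*$ is
\begin{equation}\label{eq:scales}
\sum_qq\,n_q+\sum_qe(q)\le\cost(\B^*)+\mu .
\end{equation}

The number of arcs may vary greatly between scales. We measure the size of $G$ near scale $q$ by
\[
\sigma(q):=\sum_i\frac{m_i}{(1+|q-i|)^2},\qquad K(q):=\log(4+\sigma(q)).
\]
Then $n_q\le m_q\le\sigma(q)$ and $\sum_q\sigma(q)=O(\mu)$. Moreover, $\sigma(q')\le(1+|q-q'|)^2\sigma(q)$, and hence
\begin{equation}\label{eq:slow}
|K(q)-K(q')|\le2\log(1+|q-q'|).
\end{equation}

\begin{definition}
For integers $-1\le q<q'$, a \emph{basis of the window} $(q,q']$ is a family of cycles of $G_{q'}$ that forms a basis of $\Lambda(G_{q'})/\Lambda(G_q)$. Its \emph{excess} is its cost minus $\sum_{q<i\le q'}i\,n_i$. We put
\[
E(q,q'):=\sum_{q\le i<q'}e(i),\qquad \Sigma(q,q'):=\sum_{q\le i\le q'}\sigma(i).
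\]
\end{definition}

Bases of consecutive windows combine to a basis of their union, and their excesses add up. A basis of a window covering all scales is an integral cycle basis.

\begin{lemma}\label{lem:simple}
One can compute in polynomial time a basis of $(i-1,i]$ of excess at most $n_i\log\log(4n_i)+O(\sigma(i))$, where the first term is read as $0$ if $n_i=0$. Consequently, a window $(q,q']$ of rank $n$ with $q'-q=O(K(q))$ has a computable basis of excess $O(\Sigma(q,q')+n\log K(q))$.
\end{lemma}
\begin{proof}
Delete from $G_i$ the arcs of $G_{i-1}$ outside a maximal forest of $G_{i-1}$, and apply Lemma~\ref{lem:greedy} to the rest. Since $d(G_i)\le\sum_{j\le i}m_j2^j=O(2^i\sigma(i))$, the $n_i$ circuits have average length $O(2^i\log(4n_i)\,\sigma(i)/n_i)$. The first claim follows from the concavity of the logarithm and $n_i\log(\sigma(i)/n_i)\le\sigma(i)$. The second follows by summation and \eqref{eq:slow}.
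\end{proof}

With \eqref{eq:scales}, this lemma already gives the factor $O(\log\mu)^\mu$ mentioned in the introduction. The next one improves on it where the graph is locally large.

\begin{lemma}\label{lem:good}
Suppose that $K:=K(q)$ exceeds a large absolute constant and that $q'-q\le K^{1/11}$. Then one can compute in polynomial time, with probability at least $1/2$, a basis of $(q,q']$ of excess at most
\[
E(q,q')+O\bigl(\Sigma(q,q')+(e(q)+e(q'))K^{1/15}\bigr).
\]
\end{lemma}
\begin{proof}
Let $n$ be the rank of the window. Put $m:=\lceil K^3\sigma(q)\rceil$ and $L:=\log m$, so that $K\le L\le2K$. If $n<m/L^4$, then $n\log K=O(\sigma(q))$. If $e(q)>n/L^{1/20}$, then $n\log K=O(e(q)K^{1/15})$. In both cases Lemma~\ref{lem:simple} suffices. Otherwise we construct a window instance with $e=e(q)$. As $e(q)$ is unknown, the algorithm tries all values and keeps the cheapest basis found, including that of Lemma~\ref{lem:simple}.

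Call an arc \emph{tiny} if its scale is at most $q-2K$. The tiny arcs have total length at most
\[
\sum_{j\ge2K}2^{q-j}(1+j)^2\sigma(q)\le2^q,
\]
and $G_{q'}$ has at most $(1+2K)^2\sigma(q)$ other arcs. In $G_{q'}$, keep of the tiny arcs only a maximal forest. Then discard pendant tiny arcs and merge tiny arcs in series. At most $5(1+2K)^2\sigma(q)\le m$ arcs remain. Give the tiny arcs length zero, and divide all other lengths by $2^q$. Let $G^-$ be what remains of $G_q$, and put
\[
\Delta:=q'-q+\lceil20\log L\rceil\le L^{1/10}.
\]
This is a window instance with $\bL=\Lambda(G_{q'})/\Lambda(G_q)$. Each of its cycles is a cycle of $G_{q'}$, where its cost is larger by at most $q+1$.

As the reference family take the $r=n+e(q)-e(q')$ elements of $\B^*$ with scale in $(q,q']$. We modify them by circulations on tiny arcs so that they lie in the new graph. The new cost of each is at most its old scale minus $q$. Modulo any prime, $\B^*$ is independent, and its elements of scale at most $q$ span a subspace of codimension $e(q)$ in $\Lambda(G_q)$. So the defect in $\bL$ is at most $e(q)$.

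Exactly $n_i+e(i-1)-e(i)$ elements of $\B^*$ have scale $i$. The old scales of the reference family therefore sum to
\[
\sum_{q<i\le q'}i\,n_i+E(q,q')+q\,e(q)-q'e(q').
\]
Theorem~\ref{thm:window} now gives a basis of excess at most
\begin{align*}
&E(q,q')+q\,e(q)-q'e(q')+(n-r)q+e(q')\Delta+O(n)\\
&\qquad=E(q,q')+e(q')\lceil20\log L\rceil+O(n).
\end{align*}
Since $n\le\Sigma(q,q')$, the claim follows.
\end{proof}

\subsection{Choosing the Windows}

It remains to cut the scales at places where $e(q)$ is small.

\begin{theorem}\label{thm:cost}
There is a randomised polynomial-time algorithm that, given a connected digraph with rational lengths $d\ge0$, returns an integral cycle basis $\B$. With probability at least $1/2$, it satisfies $\cost(\B)\le\cost(\B^*)+O(\mu)$ for every $\Z$-basis $\B^*$ of $\Lambda(G)$.
\end{theorem}
\begin{proof}
Fix $\B^*$ of minimum cost. The largest scale of an arc is polynomial in the input size. For all windows that start below it, run Lemma~\ref{lem:simple} and Lemma~\ref{lem:good} where they apply. Repeat the latter polynomially often, testing each output for being a basis and keeping the cheapest. Then, with probability at least $1/2$, all their bounds hold. A shortest path computation finds the cheapest sequence of consecutive windows that covers all scales. By \eqref{eq:scales}, it suffices to exhibit one such sequence of total excess at most $\sum_qe(q)+O(\mu)$.

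Partition $\{-1,0,1,\dots\}$ into consecutive intervals $J_0,J_1,\dots$, where the interval starting at $i$ has $\lceil K(i)^{1/12}\rceil$ elements. By \eqref{eq:slow}, $K$ varies by a bounded factor on any four consecutive intervals. Let $q_j$ minimise $e$ on $J_j$, with $q_0=-1$. Write
\[
K_j:=K(q_j),\qquad E_j:=E(q_j,q_{j+1}),\qquad \Sigma_j:=\Sigma(q_j,q_{j+1}),\qquad E_{-1}:=0 .
\]
Then $q_{j+1}-q_j=O(K_j^{1/12})$ and $e(q_j)\,|J_j|\le E_{j-1}+E_j$.

Let $E'_j$ be the least excess obtained for the window $(q_j,q_{j+1}]$. Lemma~\ref{lem:simple} gives $E'_j\le U_j:=c\,\Sigma_j\log K_j$ for an absolute constant $c$. If $K_j$ is at least a large constant $K^*$, then Lemma~\ref{lem:good} applies as well, and
\[
E'_j\le\min\{E_j,U_j\}+O(\Sigma_j)+O(K_j^{-1/60})\,(E_{j-1}+E_j+E_{j+1}).
\]
Sum the last terms over these windows. The coefficient of $E_j$ is $O(K_j^{-1/60})$, and it vanishes unless $K_j=\Omega(K^*)$. We fix $K^*$ so large that it is always at most $1/\log K_j$. The windows with $K_j<K^*$ have $E'_j\le U_j=O(\Sigma_j)$.

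As $\log K_j\ge1$, we have $\min\{E_j,U_j\}+E_j/\log K_j\le E_j+U_j/\log K_j$. Therefore
\[
\sum_jE'_j\le\sum_j\bigl(E_j+O(\Sigma_j)\bigr)=\sum_qe(q)+O(\mu).\qedhere
\]
\end{proof}

For periodic timetabling, we obtain our main result.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomised polynomial-time algorithm that returns an integral cycle basis $\B$ for every PESP instance. With probability at least $1/2$,
\[
W_\B\le C^\mu\,W_{\B^*}
\]
for every $\Z$-basis $\B^*$ of the cycle space with $W_{\B^*}\ge1$. In particular, if $W^*\ge1$, as in every feasible instance, then
\[
C^{-\mu}\,W_\B\le W^*\le W_\B .
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:cost} with $d=(u-\ell)/T$. By Lemma~\ref{lem:cost},
\[
\log W_\B\le\cost(\B)+\mu\le\cost(\B^*)+O(\mu)\le\log W_{\B^*}+O(\mu).\qedhere
\]
\end{proof}

Repeating the algorithm and keeping the narrowest basis makes the failure probability exponentially small. The theorem also has a geometric reading. For a feasible instance, no unimodular change of coordinates reduces the number of lattice points in the bounding box of $Z$ below $C^{-\mu}W^*$.

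\section{Outlook}\label{sec:outlook}

The constant $C$ and the degree of the running time in our proof are far too large for practical use. It would be useful to know which constants can be attained, and whether randomness can be avoided. We have not proved a matching hardness result for feasible instances.

Some authors admit only circuits in a cycle basis, as in \cite{RL}. The lower bound of Theorem~\ref{thm:main} applies to such bases too, but our output need not be one. For that variant we only have the factor $O(\log\mu)^\mu$ from the greedy procedure.

Finally, the rounding relies on the soliton distribution having a finite logarithmic moment. Its mean is infinite, so our argument does not give a constant-factor approximation for the sum of the cycle lengths.

\end{document}
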